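\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Not}[subsection]{Notation}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\QQQ}{{\mathcal Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\title{Semiample and $k$-ample associated bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

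\begin{abstract}
We prove that semiampleness and $k$-ampleness of a vector bundle associated to
a representation of a reductive group depend only on the cone of its weights.
The base may be singular, non-compact and of any characteristic. It follows
that $E\otimes F$ is $k$-ample exactly when $\OOO(1,1)$ is $k$-ample on
$\PP E\times_X\PP F$, and that the conjecture of Laytimi and Nahm on $k$-ample
Schur powers is true. We also find explicit powers of the tautological line
bundles which are generated by sections. For Grassmann bundles, and for tensor
products with a factor of rank two, these are the smallest powers valid in all
characteristics.
\end{abstract}

\maketitle

\section{Tensor products and Schur powers}

\begin{Def}
A \emph{space} is a scheme or a complex space. A line bundle $L$ on a space $X$
is \emph{semiample} if global sections generate one of its positive powers.
It is \emph{$k$-ample} if finitely many sections generate a positive power and
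define a map to projective space whose fibres have dimension at most $k$.
Whenever we speak of $k$-ampleness, $X$ is a complex space or a scheme of finite
type over a field. Both terms are applied to a vector bundle $E$ through the
line bundle $\OOO_{\PP E}(1)$ on the space $\PP E$ of its one-dimensional
quotients.
\end{Def}

\begin{Not}
As in \cite{LN1}, ``gbs'' stands for ``generated by sections''. Points of schemes
are geometric points, and $\pi$ denotes the projection of any bundle to $X$.
Let $E$ have rank $e$. We write $Gr_j(E)$ for the bundle of its $j$-dimensional
quotients and $\QQQ_j$ for the universal quotient. For a partition
$\lambda=(\lambda_1,\ldots,\lambda_e)$ put $\lambda_{e+1}=0$, and let
$Fl_\lambda(E)$ be the bundle of flags of quotients whose dimensions are the $j$
with $\lambda_j>\lambda_{j+1}$. It carries the line bundle
$$L_\lambda=\bigotimes_j(\det\QQQ_j)^{\lambda_j-\lambda_{j+1}},$$
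and $S_\lambda E=\pi_*L_\lambda$ is the Schur power of $E$.
\end{Not}

Three elementary observations will be used throughout.

1) A section of $\OOO_{\PP E}(N)$ is a section of $S^NE$, that is, a function on
the total space of $E^*$ which is a form of degree $N$ on the fibres. So
$\OOO_{\PP E}(N)$ is gbs when these functions have no common zero outside the
zero section.

2) Adding sections to a generating system can only shrink the fibres. Hence
$k$-ampleness is unaffected by extension of the ground field, and for compact
$X$ it is the notion of Sommese \cite{So}. On a separated scheme $0$-ample means
ample, by Zariski's main theorem.

3) Both properties pass to closed subspaces, and in both definitions the
exponent can be replaced by any positive multiple.

\medskip

Hartshorne \cite{Ha} showed that tensor products of ample bundles are ample in
characteristic $0$, and Barton \cite{Ba} treated projective varieties in
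characteristic $p$. Langer \cite{La} recently proved this on arbitrary schemes
and extended it to polynomial representations. Laytimi and Nahm proved that
tensor products of semiample bundles are semiample in characteristic $0$, and
that on a compact complex manifold the product of a $k$-ample and a semiample
bundle is $k$-ample (\cite{LN1}, Theorems 1.3 and 3.5). In \cite{LN3} they
conjectured that on a complex projective manifold $S_\lambda E$ is $k$-ample if
and only if $L_\lambda$ is. They had settled the case $k=0$ in \cite{LN2}. For
general $k$ they proved the ``only if'' part and the cohomology vanishing needed
for the ``if'' part, and left the semiampleness of $S_\lambda E$ open.

\begin{thm}\label{tensor}
Let $E,F$ be vector bundles on a space $X$.
\begin{enumerate}
\item $E\otimes F$ is semiample (resp.\ $k$-ample) if and only if the line bundle
$\OOO(1,1)$ on $\PP E\times_X\PP F$ is semiample (resp.\ $k$-ample).
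\item If $E$ is semiample (resp.\ $k$-ample) and $F$ is semiample, then
$E\otimes F$ is semiample (resp.\ $k$-ample).
\item $S_\lambda E$ is semiample (resp.\ $k$-ample) if and only if $L_\lambda$ is
semiample (resp.\ $k$-ample).
\end{enumerate}
\end{thm}

Part (2) removes smoothness, compactness and characteristic $0$ from the
theorems of \cite{LN1}. Part (1) makes no assumption on the separate factors,
and part (3) contains the conjecture. All three follow from one statement about
principal bundles, for which we need some more notation.

\begin{Not}
Let $R$ be $\ZZ$ or a field, and let $X$ be a space over $R$; for complex spaces
this means $R\subset\CC$. Let $G$ be a split connected reductive group over $R$
with split maximal torus $T$. Representations of $G$ are free of finite rank
over $R$. Let $Y$ be a smooth projective $R$-scheme with an action of $G$, and
$L$ an ample $G$-linearized line bundle on $Y$. For a principal $G$-bundle $P$
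on $X$ we write $Y_P$ for the associated bundle with fibre $Y$, $L_P$ for the
induced line bundle on $Y_P$, and $W_P$ for the vector bundle associated to a
representation $W$.
\end{Not}

\begin{Def}
A character $\chi$ of $T$ is a \emph{weight} of $(Y,L)$ if every geometric fibre
of $Y$ over $R$ has a $T$-fixed point $y$ such that $T$ acts on $L_y$ by $\chi$.
The cone $C(Y,L)$ is the set of non-empty linear combinations of weights with
positive rational coefficients.
\end{Def}

For example, the weights of $(\PP V,\OOO(1))$ are the weights of the
representation $V$.

\begin{thm}\label{main}
Let $W$ be a non-zero representation of $G$.
\begin{enumerate}
\item[(a)] If all weights of $W$ lie in $C(Y,L)\cup\{0\}$ and $L_P$ is semiample,
then $W_P$ is semiample.
\item[(b)] If all weights of $W$ lie in $C(Y,L)$ and $L_P$ is $k$-ample, then
$W_P$ is $k$-ample.
\end{enumerate}
\end{thm}

A criterion in terms of a cone of weights was given by Halic \cite{Hl} for nef
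bundles on certain quotients of vector spaces. We prove Theorem \ref{main} in
the next section.

\medskip

{\it Proof of Theorem \ref{tensor}}:
Take $R=\ZZ$ and $G=GL(V)\times GL(V')$, and let $P$ be the frame bundle, so
that $E=V_P$ and $F=V'_P$.

(1) The Segre embedding gives the ``only if'' part. Every weight of
$V\otimes V'$ is a weight of $(\PP V\times\PP V',\OOO(1,1))$, so Theorem
\ref{main} gives the converse.

(2) Choose generating sections of $\OOO_{\PP E}(r)$ and $\OOO_{\PP F}(r)$ for a
common $r$. Their products generate $\OOO(r,r)$, and the semiample case follows
from (1). In the $k$-ample case we may take both systems to be finite. This is
clear for schemes of finite type. A complex space which carries a $k$-ample
bundle has finite dimension, so finitely many general sections suffice, by
Baire's theorem. We choose the first system so that its fibres
$\Phi\subset\PP E$ have dimension at most $k$. The fibres $\Psi\subset\PP F$ of
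the second system meet each $\PP F_x$ in a finite set. The map defined by the
products has the fibres $\Phi\times_X\Psi$, which therefore have dimension at
most $k$. Now apply (1).

(3) The line bundle $L_\lambda$ is the restriction of $\OOO(1)$ under the
embedding $Fl_\lambda(E)\subset\PP(S_\lambda E)$, which gives the ``only if''
part. The coordinate flags show that all permutations of $\lambda$ are weights
of $(Fl_\lambda(V),L_\lambda)$. The weights of $S_\lambda V$ lie in the convex
hull of these permutations, so Theorem \ref{main} gives the converse.
\hfill$\square$

\section{Proof of Theorem \ref{main}}

The sections in \cite{LN1} are contractions of tensors along graphs, which are
the classical invariants of general linear groups. We use arbitrary invariants
and obtain them from the Hilbert--Mumford criterion. Evaluating invariants on
sections of associated bundles is a familiar device in the theory of semistable
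bundles, see \cite{RR}. Seshadri's invariant theory was applied to ampleness of
tensor products by Langer \cite{La}, who realizes $\PP(\Lambda^2E)$ as a quotient
by an auxiliary symplectic group.

Let $U$ be a representation of $G$, $K$ an algebraically closed field over $R$
and $v\in U_K$. We need the following three facts.

\begin{enumerate}
\item[(I)] If $0$ lies in the closure of $G(K)v$, there are $g\in G(K)$ and a
one-parameter subgroup $\gamma$ of $T$ with $\lim_{t\to0}\gamma(t)gv=0$
(\cite{MFK}, Theorem 2.1).
\item[(II)] If $0$ does not lie in this closure, some $G$-invariant polynomial on
$U$, defined over $R$ and homogeneous of positive degree, does not vanish at $v$
(Haboush \cite{Hb} over fields, Seshadri \cite{Se} in general).
\item[(III)] The algebra of invariants on $U_K$ is finitely generated. Each fibre
of the map from $U_K$ to its spectrum contains a unique closed orbit, and this
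orbit lies in the closure of every orbit in the fibre (\cite{MFK}, Chapter 1,
\S2 and Appendix 1C).
\end{enumerate}

Let $r>0$ be such that $H^i(Y,L^r)=0$ for $i>0$, and put $M=H^0(Y,L^r)$. Then $M$
is a representation whose formation commutes with base change, and
$\pi_*L_P^r=M_P$. We call $a=(a_1,\ldots,a_n)\in M_K^n$ \emph{free} if the $a_i$
have no common zero on $Y_K$.

\begin{prop}\label{inv}
Let $n>0$ and suppose that the weights of $W$ lie in $C(Y,L)\cup\{0\}$. Then
there are $N>0$ and finitely many $G$-invariant polynomials $f_i(a,u)$ on
$M^n\oplus W^*$, defined over $R$ and homogeneous of degree $N$ in $u$, which
have no common zero with $a$ free and $u\neq0$ over any $K$. If the weights of
$W$ lie in $C(Y,L)$, one can also arrange that $f_i(0,u)=0$ for all $i$ and $u$.
\end{prop}

{\it Proof}:
Clearing denominators, we find $d>0$ such that every weight $\psi$ of $W$
satisfies a relation
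\begin{equation}\label{rel}
d\psi=r(\chi_1+\cdots+\chi_l),
\end{equation}
where the $\chi_j$ are weights of $(Y,L)$ and $l\geq0$. Under the second
hypothesis we take $l\geq1$. Fix one relation for each $\psi$ and let $I$ be the
set of lengths $l$ which occur. Consider the equivariant polynomial map
$$v:M^n\oplus W^*\longrightarrow
U=\bigoplus_{l\in I}(M^n)^{\otimes l}\otimes(W^*)^{\otimes d},\qquad
v(a,u)=(a^{\otimes l}\otimes u^{\otimes d})_{l\in I}.$$

Let $a$ be free and $u\neq0$. If $\chi$ is a weight of $(Y,L)$ and $y$ a
corresponding fixed point, the evaluation map $M_K\to L^r_y$ is $T$-equivariant
and does not annihilate all the $a_i$. Thus $a$ has a non-zero component of
weight $r\chi$, for every such $\chi$. The vector $u$ has a non-zero component of
weight $-\psi$ for some weight $\psi$ of $W$. With the notation of \eqref{rel},
$v(a,u)$ therefore has a non-zero projection to the product of weight spaces
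$$(M^n_K)_{r\chi_1}\otimes\cdots\otimes(M^n_K)_{r\chi_l}\otimes
\big((W^*_K)_{-\psi}\big)^{\otimes d},$$
on which $T$ acts trivially. The same reasoning applies to $gv(a,u)=v(ga,gu)$
for every $g\in G(K)$, because $ga$ is free. By (I), the orbit closure of
$v(a,u)$ does not contain $0$.

The homogeneous invariants of positive degree generate an ideal in the
noetherian ring $R[U]$, and finitely many of them suffice to generate it.
Replacing these by powers, we obtain invariants $J_i$ of a common degree. By (II)
they do not all vanish at $v(a,u)$. We take $f_i=J_i\circ v$. If $0\notin I$,
then $v(0,u)=0$, and so $f_i(0,u)=0$.
\hfill$\square$

\medskip

Let $s=(s_1,\ldots,s_n)$ be global sections of $M_P$, and let $h(a,u)$ be an
invariant which is homogeneous of degree $N$ in $u$. In a local trivialization
of $P$ we can substitute $s$ for $a$. The result is independent of the
trivialization, so $h(s,\cdot)$ is a global section of $S^NW_P$.

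\medskip

{\it Proof of (a)}:
Choose $r$ as above such that $L_P^r$ is gbs, and let $n$ be the rank of $M$. For
a point $x$ of $X$ choose $s_1,\ldots,s_n$ whose values at $x$ have the same span
as the values of all global sections of $M_P$. Then $s(x)$ is free. By
Proposition \ref{inv} the sections $f_i(s,\cdot)$ generate $\OOO_{\PP W_P}(N)$ at
all points over $x$. The number $N$ does not depend on $x$.
\hfill$\square$

\medskip

{\it Proof of (b)}:
We may assume that the ground field $K$ is algebraically closed. Choose $r$ as
above and sections $s_1,\ldots,s_n$ generating $L_P^r$, such that the fibres of
the resulting map $\phi:Y_P\to\PP^{n-1}$ have dimension at most $k$. Take the
$f_i$ of Proposition \ref{inv}, with $f_i(0,u)=0$. Choose finitely many
generators $h_j$ of the algebra of invariants on $M_K^n\oplus W_K^*$,
homogeneous in $u$ of degrees $d_j\geq0$. After replacing the $f_i$ by powers,
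we may assume that every non-zero $d_j$ divides $N$. Substitute $s$ in the
invariants
$$f_i,\qquad h_j^{N/d_j}\quad(d_j>0),\qquad f_ih_j\quad(d_j=0).$$
We get sections which generate $\OOO_{\PP W_P}(N)$. They define a map $\tau$ from
the total space of $W_P^*$ to an affine space. Each fibre of the corresponding
map from $\PP W_P$ to projective space is the image of some $\tau^{-1}(c)$,
$c\neq0$, under a finite map. So it suffices to show that $\dim Z\leq k$ for
every irreducible component $Z$ of $\tau^{-1}(c)$.

A point $z\in Z$ over $x\in X$, together with a point of $P_x$, determines a pair
$(a_z,u_z)\in M_K^n\oplus W_K^*$, where $a_z$ represents $s(x)$ and $u_z\neq0$.
The $f_i(a_z,u_z)$ are constant on $Z$, and one of them, say $f_1(a_z,u_z)$, is
non-zero. It follows that each $h_j(a_z,u_z)$ takes finitely many values on $Z$,
and so is constant. By (III) there is a single pair $(a_0,u_0)$ which lies in
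the orbit closure of $(a_z,u_z)$ for every $z\in Z$. Since $f_1(a_0,u_0)\neq0$,
we have $a_0\neq0$. As $Y_K$ is reduced, $a_0(y_0)\neq0$ for some point $y_0$.
Let $\theta\in\PP^{n-1}$ be the point with homogeneous coordinates $a_0(y_0)$.

We claim that $\theta\in\phi(Y_x)$ whenever some $z\in Z$ lies over $x$, where
$Y_x$ is the fibre of $Y_P$. Let $H$ be a homogeneous polynomial vanishing on
$\phi(Y_x)$. Then $H(a_z)=0$ in $H^0(Y_K,L^{r\deg H})$. The condition $H(a)=0$ is
closed and $G$-invariant, so $H(a_0)=0$ and $H(\theta)=0$. Since $\phi(Y_x)$ is
Zariski closed, the claim follows.

Thus $\pi(Z)$ lies in $\pi(\phi^{-1}(\theta))$, a closed subspace of $X$ of
dimension at most $k$. The map $Z\to X$ has finite fibres, because for each $x$
the forms $f_i(s(x),\cdot)$ have no common zero except $0$. Hence $\dim Z\leq k$.
\hfill$\square$

\begin{rem}
For $(Y,L)=(\PP V,\OOO(1))$ the condition on the weights is necessary in (a), and
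also in (b) when $k\geq1$. Write $C=C(Y,L)$ and let $\psi$ be a weight of $W$.
If $\psi\notin C\cup\{0\}$, some one-parameter subgroup $\gamma$ of $T$ is
non-negative on $C$ and negative on $\psi$. Let $P$ be induced by $\gamma$ from
$\OOO(1)$ on $\PP^1$. Then $V_P$ is $1$-ample, while $W_P$ has a summand of
negative degree. If $\psi=0\notin C$, some $\gamma$ is positive on $C$. The same
construction on $\PP^{k+1}$ makes $V_P$ ample, while $W_P$ has a trivial summand
and is not $k$-ample.
\end{rem}

We record two consequences. The first determines the best value of $k$ for a
tensor product.

\begin{corol}
Let $X$ be a compact complex space or a proper scheme over an algebraically
closed field, and let $E,F$ be semiample. Let $\Phi$ and $\Psi$ run through the
fibres of maps defined by generating sections of $\OOO_{\PP E}(r)$ and
$\OOO_{\PP F}(r)$. The least $k$ for which $E\otimes F$ is $k$-ample is
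$$\max_{\Phi,\Psi}\ \dim\big(\pi(\Phi)\cap\pi(\Psi)\big).$$
\end{corol}

{\it Proof}:
An irreducible compact subvariety is contracted by generating sections of a
power of a line bundle if and only if the bundle is torsion on it. So the
largest fibre dimension is independent of the power and of the sections. For
$\OOO(1,1)$ it is the largest dimension of a space $\Phi\times_X\Psi$, and this
space maps finitely onto $\pi(\Phi)\cap\pi(\Psi)$. Now apply Theorem
\ref{tensor}(1).
\hfill$\square$

\begin{corol}
Let $\lambda,\mu$ be non-zero partitions with at most $e$ parts, such that
$|\mu|\lambda$ dominates $|\lambda|\mu$. If $S_\lambda E$ is semiample (resp.\
$k$-ample), so is $S_\mu E$. If $E$ is semiample (resp.\ $k$-ample), so is the
bundle associated to any polynomial representation of $GL_e$ without a component
of degree $0$.
\end{corol}

{\it Proof}:
The weights of $S_\mu V$ lie in $|\mu|/|\lambda|$ times the convex hull of the
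permutations of $\lambda$. The weights in the second statement are non-empty
sums of weights of $V$.
\hfill$\square$

\medskip

On complex projective manifolds the first statement is proved in \cite{LN4}. For
ample bundles the second is due to Langer \cite{La}, who allows an arbitrary base
scheme in place of the ground field.

\section{Exponents for tensor products and Grassmann bundles}

Suppose that $\OOO_{\PP E}(r)$ and $\OOO_{\PP F}(r)$ are gbs and that $E$ has
rank $e$. In characteristic $0$, the proof of Lemma 1.5 in \cite{LN1} shows that
$\OOO_{\PP(E\otimes F)}(N)$ is gbs for
$$N=r\cdot\lcm\Big(1,2,\ldots,\binom{re+e-1}{e-1}^{2}\Big).$$
For fixed $e\geq2$ this grows exponentially in $r^{2e-2}$. We obtain bounds
which are polynomial in $r$. Part (1) below is an effective form, for all
Grassmann bundles, of the semiampleness of $\det E$, which goes back to Fujiwara
\cite{Fu}.

\begin{thm}\label{upper}
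Let $E,F$ be vector bundles of ranks $e,e'$ on a space $X$, such that
$\OOO_{\PP E}(r)$ and $\OOO_{\PP F}(s)$ are gbs. Put $\ell=\lcm(1,\ldots,e)$.
\begin{enumerate}
\item The line bundle $(\det\QQQ_j)^{r^j}$ on $Gr_j(E)$ is gbs for
$1\leq j\leq e$.
\item If $e=2$, then $\OOO_{\PP(E\otimes F)}(rs)$ is gbs.
\item If $s=r$ and $X$ is defined over a field of characteristic $0$ or
$p>er^e$, then $\OOO_{\PP(E\otimes F)}(\ell r^e)$ is gbs.
\item If $s=r$, $X$ is defined over a field of characteristic $p>0$ and $q>2r^e$
is a power of $p$, then $\OOO_{\PP(E\otimes F)}(\ell r^eD)$ is gbs for
$D=q^{\binom e2+\binom{e'}2}$.
\end{enumerate}
\end{thm}

When (3) does not apply, one can take $q\leq2er^{2e}$ in (4). So for fixed ranks
the bound is polynomial in $r$, uniformly in the characteristic.

\medskip

{\it Proof}:
(1) The resultant of $j$ forms of degree $r$ in $j$ variables is a polynomial
with integer coefficients. It vanishes exactly when the forms have a common
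non-trivial zero, and a linear substitution $g$ multiplies it by
$(\det g)^{r^j}$, see \cite{Jo}. So $j$ sections of $S^rE$ give a section of
$(\det\QQQ_j)^{r^j}$. Given a point $E_x\to Q$ of $Gr_j(E)$, choose finitely many
global sections $a_m$ of $S^rE$ without a common zero on $\PP Q$. Since
$\dim\PP Q=j-1$, the same holds for $j$ general linear combinations of them. Now
$$\Res\Big(\sum_mt_{1m}a_m,\ldots,\sum_mt_{jm}a_m\Big)$$
is a polynomial in the indeterminates $t_{im}$ whose coefficients are global
sections of $(\det\QQQ_j)^{r^j}$. One of these is non-zero at the given point.

(2) An element $u\in(E_x\otimes F_x)^*$ is a map
$F_x\to E_x^*\simeq E_x\otimes(\det E_x)^{-1}$. It sends $b\in S^sF_x$ to a binary
form $u(b)\in S^sE_x\otimes(\det E_x)^{-s}$. The resultant
$S^rE_x\times S^sE_x\to(\det E_x)^{rs}$ has degree $r$ in its second argument.
Thus for sections $a$ of $S^rE$ and $b$ of $S^sF$ the expression $\Res(a,u(b))$
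is a scalar function of degree $rs$ in $u$. Given $u\neq0$, choose $b$ which does
not vanish on the image of the transposed map $E_x\to F_x^*$. Then $u(b)\neq0$,
and a general linear combination of global sections of $S^rE$ avoids its finitely
many roots. We conclude by taking coefficients as in (1).

(3) and (4). Write $E=V_P$, $F=V'_P$ with $G=GL(V)\times GL(V')$ over the ground
field. Let $u\in(E_x\otimes F_x)^*$ have rank $j\geq1$, and put $d=r^j$. Consider
the representations
\begin{align*}
A&=(\Lambda^jV\otimes\Lambda^jV')^{\otimes d},\\
B&=H^0(Gr_j(V),(\det\QQQ_j)^d)\otimes H^0(Gr_j(V'),(\det\QQQ_j)^d).
\end{align*}
Multiplication $\rho:A\to B$ is surjective, since Grassmannians are projectively
normal. The $j\times j$ minors of a bilinear form give an equivariant map
$\mu:A\to S^{jd}(V\otimes V')$, with
$\mu(\alpha)(u)=\langle\alpha,(\Lambda^ju)^{\otimes d}\rangle$.

The given $u$ comes from a perfect pairing of $j$-dimensional quotients $Q$ of
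$E_x$ and $Q'$ of $F_x$. So $\Lambda^ju$ trivializes $\det Q\otimes\det Q'$, and
$\mu(\alpha)(u)$ is the value of $\rho(\alpha)$ at $(Q,Q')$. By (1) there is a
global section $\beta$ of $B_P$ whose value at $(Q,Q')$ is non-zero.

In case (3), polynomial representations of degree $jd$ of a general linear group
are semisimple (\cite{Gr}, Section 2.6). Applying this to both factors, we get an
equivariant right inverse $\sigma$ of $\rho$. Then $\mu\sigma(\beta)$ is a section
of $S^{jd}(E\otimes F)$ which does not vanish at $u$. Since $jr^j$ divides
$\ell r^e$, this proves (3).

In case (4) we use the Steinberg module, as in Haboush's proof \cite{Hb}. Let
$\delta=((e-1,\ldots,0),(e'-1,\ldots,0))$ and let $St$ be the induced module of
highest weight $(q-1)\delta$. It has dimension $D$ and is also a Weyl module
(\cite{Ja}, II.3.18). The weights $\chi$ of $H=\Hom(B,\ker\rho)$ have coordinates
in $[-d,d]$. As $q-1\geq2d$, all weights $(q-1)\delta+\chi$ are dominant. By the
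tensor identity and Kempf's vanishing theorem (\cite{Ja}, I.3.6 and II.4.5),
$H\otimes St$ has a filtration by induced modules. Since $\Ext^1_G$ from a Weyl
module to an induced module vanishes (\cite{Ja}, II.4.13),
$$H^1(G,H\otimes\End St)=\Ext^1_G(St,H\otimes St)=0.$$
Hence there is an equivariant linear map $\sigma:B\to A\otimes\End St$ with
$(\rho\otimes1)\sigma(b)=b\otimes\mathrm{id}$ for all $b$. The determinant of
$(\mu\otimes1)\sigma(\beta)$ is a section of $S^{jdD}(E\otimes F)$. Its value at
$u$ is $\beta(Q,Q')^D\neq0$, and $jdD$ divides $\ell r^eD$.
\hfill$\square$

\medskip

The next theorem shows that large exponents do occur.

\begin{thm}\label{lower}
Let $K$ be an algebraically closed field of characteristic $p>0$. Let $e\geq2$
and $r,s\geq1$, and let $q>1$ be a power of $p$ dividing $r$. There are a smooth
quasi-projective variety over $K$ and bundles $E,F$ of rank $e$ on it, such that
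$\OOO_{\PP E}(r)$ and $\OOO_{\PP F}(s)$ are gbs and the following holds for all
$N>0$.
\begin{enumerate}
\item If $(\det E)^N$ is gbs, then $rq^{e-1}$ divides $N$.
\item Suppose that $e=2$ or $s\geq(e-1)q$. If $\OOO_{\PP(E\otimes F)}(N)$ is gbs,
then $sq^{e-1}$ divides $N$.
\item Suppose that $r=s=2$. If $\OOO_{\PP(E\otimes F)}(N)$ is gbs, then $N>e$.
\end{enumerate}
\end{thm}

\begin{corol}
The exponents which can replace $r^j$ in Theorem \ref{upper}(1), for all $X$ and
$E$, are exactly the multiples of $r^j$. Those which can replace $rs$ in Theorem
\ref{upper}(2) are exactly the multiples of $rs$.
\end{corol}

{\it Proof}:
Sums of copies of a torsion line bundle show that such an exponent $N$ is
divisible by $r$ in the first case and by $s$ in the second. If $E'$ has rank
$j$, then $\det E'$ is the restriction of $\det\QQQ_j$ to a section of
$Gr_j(E'\oplus\OOO^{e-j})$, so we may assume $e=j\geq2$ in the first case. Now let
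$q$ run through the prime powers dividing $r$. Theorem \ref{lower} shows that
$r^{j-1}$ divides $N/r$ in the first case, and that $r$ divides $N/s$ in the
second.
\hfill$\square$

\section{Proof of Theorem \ref{lower}}

Let $V,V'$ be $K$-vector spaces with bases $x_1,\ldots,x_e$ and
$y_1,\ldots,y_e$, and put
$$G=GL(V)\times GL(V'),\qquad \Aff=(S^rV)^{e+1}\oplus(S^sV')^{e+1}.$$
Let $\Aff^\circ\subset\Aff$ be the open set where neither of the two systems of
forms has a common non-trivial zero. Its complement has codimension at least
$2$. We use a variant of the usual approximation of the quotient stack
$[\Aff^\circ/G]$ by varieties.

\begin{lem}\label{univ}
There are a smooth quasi-projective variety $X$, a principal $G$-bundle $P$ on
$X$ and a surjective equivariant map $P\to\Aff^\circ$, such that for every
representation $U$ the sections of $U_P$ are the equivariant polynomial maps
$\Aff\to U$.
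\end{lem}

{\it Proof}:
In the projective space of lines in $K^2\oplus V^{e+1}\oplus(V')^{e+1}$, let
$\Omega$ be the open set where the first component is non-zero and the other two
span $V$ and $V'$. Its complement has codimension $2$, and $\Omega$ is a
principal $G$-bundle over $\PP^1\times\PP^e\times\PP^e$. Put
$P=\Omega\times\Aff^\circ$. Then $X=P/G$ is open in a vector bundle over
$\PP^1\times\PP^e\times\PP^e$. Sections of $U_P$ are equivariant maps $P\to U$,
and the regular functions on $P$ are the polynomials on $\Aff$.
\hfill$\square$

\medskip

Put $E=V_P$ and $F=V'_P$. The projections of $\Aff$ to its summands generate
$\OOO_{\PP E}(r)$ and $\OOO_{\PP F}(s)$.

\medskip

{\it Proof of (1)}:
By Lemma \ref{univ}, a section of $(\det E)^N$ is a polynomial $h$ on
$(S^rV)^{e+1}$ with $h(ga)=(\det g)^Nh(a)$ for $g\in GL(V)$. We may choose $h$
homogeneous in each argument and non-zero at $(x_1^r,\ldots,x_e^r,0)$. Then $h$
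does not depend on its last argument, which we omit. The action of diagonal
matrices shows that $h$ has degree $n=N/r$ in each of the others. For $i<e$ put
$a_i=(x_i^q-x_ix_e^{q-1})^{r/q}$, and choose $\kappa_i\in K$ linearly independent
over $\FF_q$. Consider the polynomial
$$\Theta(c)=h\Big(a_1,\ldots,a_{e-1},\
x_e^{r-1}\big(cx_e+\sum_{i<e}\kappa_ix_i\big)\Big).$$
The coefficient of $c^n$ is $h(a_1,\ldots,a_{e-1},x_e^r)$. By equivariance and
homogeneity it is unchanged if $x_e$ is replaced by $tx_e$ in
$a_1,\ldots,a_{e-1}$. Setting $t=0$ shows that it equals
$h(x_1^r,\ldots,x_e^r)\neq0$. So $\Theta$ has degree $n$.

The substitutions $x_i\mapsto x_i+t_ix_e$, with $i<e$ and $t_i\in\FF_q$, have
determinant $1$ and fix the $a_i$. Hence $\Theta(c+\sum t_i\kappa_i)=\Theta(c)$.
A group of $q^{e-1}$ translations thus permutes the roots of $\Theta$ and
preserves their multiplicities, so $q^{e-1}$ divides $n$. (For related
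divisibility arguments in modular invariant theory see \cite{EK}.)
\hfill$\square$

\medskip

For the other two parts we identify $V'$ with $V^*$, making the two bases dual.

\begin{lem}\label{pair}
If $\OOO_{\PP(E\otimes F)}(N)$ is gbs, then $n=N/s$ is an integer and there is a
$GL(V)$-invariant polynomial $f(a,b)$ on $S^rV\oplus S^sV^*$, homogeneous of
degree $n$ in $b$, with $f(x_1^r,y_1^s)\neq0$.
\end{lem}

{\it Proof}:
Let $u_1\in(V\otimes V')^*$ be the duality pairing. Let $u_0$ take the value $1$
on $x_1\otimes y_1$ and $0$ on the other basis vectors. By Lemma \ref{univ} there
is a $G$-invariant polynomial $h$ on $\Aff\oplus(V\otimes V')^*$, homogeneous of
degree $N$ in the last variable, which is non-zero at
$$\big((x_1^r,\ldots,x_e^r,0),\ (y_1^s,\ldots,y_e^s,0),\ u_0\big).$$
Let $\gamma(t)\in G$ fix $x_1,y_1$ and multiply the other $x_i,y_i$ by $t$.
Applying $\gamma(t)$ and letting $t\to0$, we see that $h$ is non-zero at
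$((x_1^r,0,\ldots),(y_1^s,0,\ldots),u_0)$. Here $u_0$ can be replaced by $u_1$,
since $\gamma(t^{-1})u_1\to u_0$. Put
$f(a,b)=h((a,0,\ldots),(b,0,\ldots),u_1)$. The scalars in $GL(V')$ show that its
degree in $b$ is $N/s$.
\hfill$\square$

\medskip

{\it Proof of (2)}:
Write $x=x_1$, $y=y_1$ and $m=\lfloor e/2\rfloor$. Rename $y_2,\ldots,y_e$ as
$z_0',z_0,z_1',z_1,\ldots$ and $x_2,\ldots,x_e$ as $w_0',w_0,w_1',w_1,\ldots$.
If $e$ is even, the lists end with $z'_{m-1}$ and $w'_{m-1}$, and we put
$z_{m-1}=w_{m-1}=0$. Let $\Lambda=K[t]/(t^{q^{e-1}})$ and $t_i=t^{q^{2i}}$. Then
$t_m=0$, and $t_{m-1}^q=0$ if $e$ is even. Define $g\in GL(V\otimes\Lambda)$ by
$$gx=x-\sum_{i<m}t_iw_i',\qquad gw_i=w_i+t_i^qw_i',\qquad gw_i'=w_i'.$$
On the dual basis it acts by
$$gy=y,\qquad gz_i=z_i,\qquad gz_i'=z_i'+t_iy-t_i^qz_i.$$
Since the $q$-th power map is additive, $g$ fixes the form
$$a=\Big(x^q+\sum_{i<m}w_i(w_i')^{q-1}\Big)^{r/q}.$$

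Set $y=1$ for the moment, and put $p_i=z_i'+z_i(z_i')^q$. Then
$$gp_i-p_i=t_i-t_i^qz_i+z_i(t_i^q-t_i^{q^2}z_i^q)=t_i-t_{i+1}z_i^{q+1}.$$
Therefore the polynomial
$$b=\sum_{i<m}(z_0\cdots z_{i-1})^{q+1}p_i$$
satisfies $gb-b=t$, by telescoping. Its degree is $m(q+1)$ for $e=2m+1$ and
$(m-1)(q+1)+1$ for $e=2m$. This is at most $(e-1)q$, and equals $1$ for $e=2$. So
we can homogenize $b$ with $y$ to a form of degree $s$, and then $gb=b+ty^s$.

The forms $a,b$ have coefficients in $K$. With $f$ as in Lemma \ref{pair}, put
$\Theta(c)=f(a,b+cy^s)\in K[c]$. The coefficient of $c^n$ is $f(a,y^s)$. Scaling
all $w_i,w_i'$ to $0$ shows that it equals $f(x^r,y^s)\neq0$. Invariance of $f$
under $g$ gives $\Theta(c+t)=\Theta(c)$ in $\Lambda[c]$. Taking the terms of total
degree $n$ in $c$ and $t$, we get
$$(c+t)^n\equiv c^n\pmod{t^{q^{e-1}}}.$$
If $n=p^\nu n'$ with $n'$ prime to $p$, the left side contains the term
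$n'c^{n-p^\nu}t^{p^\nu}$. Hence $p^\nu\geq q^{e-1}$, and $q^{e-1}$ divides $n$.
\hfill$\square$

\medskip

{\it Proof of (3)}:
Here $p=2$. Put $a_1=x_1^2$ and $b_1=y_1^2$. For a power $d$ of $2$ with
$2\leq d\leq e$ put
$$a_d=x_1^2+x_d^2+\sum_{0<i<d/2}x_{2i}x_{2i+1},\qquad
b_d=\sum_{0<i\leq d/2}y_{2i-1}y_{2i}.$$
We first show that $f(a_{2m},b_{2m})=f(a_m,b_m)$. For $i\leq m$ write
$\bar\imath=2m+1-i$, and change the first $2m$ vectors of the two dual bases to
\begin{align*}
X_i&=x_i+x_{\bar\imath},&\xi_i&=x_{\bar\imath},&Y_i&=y_i,&
\eta_i&=y_i+y_{\bar\imath}&&(i\text{ odd}),\\
X_i&=x_i,&\xi_i&=x_i+x_{\bar\imath},&Y_i&=y_i+y_{\bar\imath},&
\eta_i&=y_{\bar\imath}&&(i\text{ even}).
\end{align*}
For $m=1$ we get $a_2=X_1^2$ and $b_2=Y_1^2+Y_1\eta_1$, and we scale $\eta_1$ to
$0$. For $m\geq2$ we get
\begin{align*}
a_{2m}&=a_m(X_1,\ldots,X_m)+X_m\xi_m+\sum_{i<m,\ i\text{ even}}\xi_i\xi_{i+1},\\
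b_{2m}&=b_m(Y_1,\ldots,Y_m)+\sum_{i<m,\ i\text{ odd}}\eta_i\eta_{i+1}.
\end{align*}
Give $X_i$ the weight $0$ and $\xi_i$ the weight $(-1)^i(m+1-i)$, and give the
dual vectors the opposite weights. Every term containing some $\xi_i$ or $\eta_i$
then has weight $1$, and disappears in the limit under the corresponding
one-parameter subgroup. This proves the equality. So $f(a_d,b_d)\neq0$ for all
$d$.

Now let $g$ multiply $x_{2i}$ by $t^i$ and $x_{2i+1}$ by $t^{-i}$. Then
$gb_d=t^{-1}b_d$ and $ga_d=a_d+(t^d-1)x_d^2$. Thus $t^nf(a_d,b_d)=f(ga_d,b_d)$ is
a polynomial in $t^d$, and $d$ divides $n$. For the largest $d$ this gives
$N=2n\geq2d>e$.
\hfill$\square$

\begin{rem}
For $r=s=(e-1)q$, part (2) gives $N\geq r^e/(e-1)^{e-1}$. So in each positive
characteristic the best exponent for $E\otimes F$ is bounded by a polynomial in
$r$, and no such polynomial has degree less than $e$. By (3), in characteristic
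$2$ there is no bound in terms of $r$ alone. We have not determined the best
exponent for tensor products when $e\geq3$. The examples use positive
characteristic in an essential way, and we do not know whether the bound
$\ell r^e$ has the right order of growth in characteristic $0$.
\end{rem}

\end{document}
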